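\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\noi}{\noindent}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\hp}{\widehat\pi}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Universal Error Bounds for the Stationary Offered Waiting Time of $GI/GI/1+GI$ Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noi Lee, Ward and Ye \cite{LWY20} proved that the scaled stationary offered waiting time of a critically loaded $GI/GI/1+GI$ queue converges to a truncated normal law. Their theorem assumes $p>2$ moments, covers moments of order $m<p-1$, and gives no rate. We replace it by a non-asymptotic error bound for an explicit diffusion approximation. The bound needs only finite variances, and its constant depends neither on the load nor on the patience distribution, which may be arbitrary. With three moments, the Wasserstein error is at most a constant multiple of one mean service time. In the regime of \cite{LWY20} we find the exact order of the Kolmogorov error, which is $O(n^{-1/2})$ if and only if the third moments are finite. We also show that the $m$-th moment converges if and only if the service time has $m+1$ moments, and we prove the convergence of the stationary queue length, which was left open in \cite{LWY20}.
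\end{abstract}

\noi {\it Keywords: Customer Abandonment; Heavy Traffic; Stationary Distribution; Stein's Method}

\section{Introduction}

The stationary law of a queue with impatient customers is explicit only in special cases, so it is usually approximated by the stationary law of a diffusion. A limit theorem justifies this along one particular sequence of systems. It does not say how large the error is for a given system, or whether a different scaling would have described that system better. This paper bounds the error for the FIFO $GI/GI/1+GI$ queue without choosing a scaling.

We study the offered waiting time of \cite{BBH84}. Ward and Glynn \cite{WG05} showed that at critical load, with a fixed patience distribution, this process converges to a reflected Ornstein--Uhlenbeck process. Limits with nonlinear drift were obtained in \cite{RW08,LW11}. Lee, Ward and Ye proved that the stationary distributions also converge, first in the Ward--Glynn regime \cite{LWY20} and then under a general patience scaling with a continuously differentiable limit \cite{LWY21}. Both papers assume critical loading, unbounded interarrival times, and $p>2$ moments for the interarrival and service times. Both obtain the moments of order $m<p-1$, and neither gives a rate.

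{\em Our main result is an error bound for the stationary diffusion approximation of the $GI/GI/1+GI$ queue that holds, with one constant, for every patience distribution and every load satisfying the usual stability condition.} It yields a non-uniform Berry--Esseen inequality, a Wasserstein bound, and bounds for moments. In the Ward--Glynn regime we prove a matching lower bound for all interarrival and service laws of finite variance that are not both deterministic.

The closest earlier bound is that of Huang and Gurvich \cite{HG18}, from whom we take the idea of a single diffusion model for all regimes. They treat Poisson arrivals, and their estimates are uniform over a family of patience distributions subject to regularity conditions. Here the arrivals are renewal, and the patience distribution may have atoms, flat pieces, a singular part, or mass at infinity. Wang and Maguluri \cite{WM26} prove Wasserstein and tail bounds for the overloaded $M/M/1+M$ queue. You \cite{You26} develops robust queueing approximations and heavy traffic limits for the mean in the $GI/GI/1+GI$ queue. To our knowledge, no error bound for the stationary diffusion approximation of the general model was known.

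For renewal arrivals without abandonment, Gaunt and Walton \cite{GW20} and Braverman and Scully \cite{BS24} give Wasserstein bounds involving the equilibrium idle period. In \cite{BS24} an order-optimal bound in terms of low-order moments is obtained for a class of distributions with nonincreasing hazard rates. Our bound includes the $GI/GI/1$ queue and has no idle period term or hazard rate condition. Unlike those papers, we do not compute the constant.

We use Stein's method in the generator form developed for queues in \cite{Gur14,BDF16}, applied to the chain embedded at arrivals. The Stein equation for a density with monotone logarithmic derivative was studied by Chatterjee and Shao \cite{CS11}. Controlling the Taylor remainder by a concentration inequality, and measuring the error by truncated moments, follows Chen and Shao \cite{CS01}. The difficulty in our setting is that the second derivative of the Stein solution jumps at the origin and inherits every irregularity of the patience distribution, so no bound on a third derivative is available. We overcome this with the mean local time of the embedded chain, built from the kernel familiar from Tanaka's formula and the zero-bias transformation \cite{GR97}. Because the drift is monotone, this function is exactly unimodal. That gives a concentration inequality strong enough to handle both the boundary and the irregular drift.

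Section \ref{sec:model} describes the model and the known results, and Section \ref{sec:results} states our theorems. Section \ref{sec:uniform} develops moment and concentration estimates that are uniform in the load and the patience distribution. Section \ref{sec:proofs} derives the theorems from them. The supporting lemmas are proved in Section \ref{sec:lemmas}.

{\bf Notation and Terminology.} We write $\equiv$ for a definition, $\Rightarrow$ for convergence in distribution, and $\vee,\wedge$ for maximum and minimum. Put $x^\pm\equiv(\pm x)\vee0$ and $\R_+\equiv[0,\infty)$. The Kolmogorov distance is $d_K(Z,Y)\equiv\sup_x|\PP(Z\le x)-\PP(Y\le x)|$. The Wasserstein distance $d_W(Z,Y)$ is the supremum of $|\E h(Z)-\E h(Y)|$ over $1$-Lipschitz $h$. For $g:\R\to\R$ of locally bounded variation, let
\[
\omega_g(x,t)\equiv\sup\{|g(y)-g(z)|:y,z\in[x-t,x+t]\}.
\]
The letters $c,C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. Unless stated otherwise, they depend only on the numbers $K,k,m$ introduced below.

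\section{The Model and Known Results}\label{sec:model}

Let $\{u_j\},\{v_j\},\{d_j\}$ be independent i.i.d.\ sequences with generic terms $u,v,d$. The variables $u,v$ are nonnegative with mean one, and $c_a^2\equiv\var(u)$, $c_s^2\equiv\var(v)$. The patience time $d$ takes values in $[0,\infty]$ and has distribution function $F$, with $\bar F\equiv1-F$. We take the mean service time as the unit of time. Thus customer $j$ arrives at time $t_j=t_{j-1}+u_j/\rho$, where $\rho>0$ is the load, and has service time $v_j$ and patience time $d_j$. We assume the following.
\begin{enumerate}
\item[($\mathbb A$1)] For a constant $K$, we have $\E[u^2+v^2]\le K$ and $\E|u-v|\ge1/K$.
\item[($\mathbb A$2)] $\rho\,\PP(d=\infty)<1$.
\end{enumerate}
Condition ($\mathbb A$1) holds for some $K$ exactly when $0<c_a^2+c_s^2<\infty$. Condition ($\mathbb A$2) is the stability condition of \cite{BBH84}, and it holds at every load when $F$ is proper.

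\medskip\noi{\bf The Offered Waiting Time Process.}
The waiting time $W_j$ offered to customer $j$ satisfies
\begin{equation}\label{eq:chain}
W_{j+1}=\bigl(W_j+v_j\one_{\{d_j>W_j\}}-u_{j+1}/\rho\bigr)^+,
\end{equation}
and the offered waiting time at $t\in[t_j,t_{j+1})$ is $V(t)=(W_j+v_j\one_{\{d_j>W_j\}}-(t-t_j))^+$. Let $\pi$ be a stationary distribution of \eqref{eq:chain}, and let $W\sim\pi$ be independent of $(u,v,d)$. The time-stationary offered waiting time $V$ is defined by the Palm inversion formula
\begin{equation}\label{eq:palm}
\E g(V)=\rho\,\E\int_0^{u/\rho}g\bigl((W+v\one_{\{d>W\}}-t)^+\bigr)\,dt .
\end{equation}
The next statement is standard (cf.\ \cite{BBH84}). A short proof is in the Appendix.

\begin{proposition}\label{prop:exist}
Assume $(\mathbb A1)$, $(\mathbb A2)$ and $\PP(u>\rho v)>0$. Then $\pi$ exists and is unique. For every initial state and bounded Borel $g$, we have $t^{-1}\int_0^tg(V(y))dy\to\E g(V)$ almost surely.
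\end{proposition}

In particular, $V$ has the stationary law studied in \cite{LWY20,LWY21}, where $u$ is unbounded. Our bounds hold for any stationary distribution $\pi$, whether or not $\PP(u>\rho v)>0$.

\medskip\noi{\bf Reflected Diffusion Approximation.}
Define
\[
\beta(x)\equiv\rho\bar F(x)-1,\qquad
\sigma^2\equiv c_s^2+\frac{c_a^2}{\rho\vee1}+1-\frac1{\rho\vee1},\qquad
\kappa(x)\equiv\frac{2\beta(x)}{\sigma^2}.
\]
Since $\sigma^2$ is a convex combination of $\E(u-v)^2$ and $\E v^2$, we have $K^{-2}\le\sigma^2\le K$. The diffusion with drift $\beta$ and variance $\sigma^2$, reflected at zero, has stationary density
\begin{equation}\label{eq:q}
q(x)=q(0)\exp\Bigl(\int_0^x\kappa(y)\,dy\Bigr),\qquad x\ge0,
\end{equation}
which can be normalized by ($\mathbb A$2). Let $Y$ have density $q$. As $\beta$ is nonincreasing, $q$ is log-concave. We describe its location and width by
\[
x_*\equiv\inf\{x\ge0:\beta(x)\le0\},\qquad s\equiv1\vee\frac1{q(x_*)}.
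\]
By right-continuity, $\beta>0$ on $[0,x_*)$ and $\beta\le0$ on $[x_*,\infty)$, so $q$ is largest at $x_*$.

\medskip\noi{\bf The Ward--Glynn Regime.}
In this regime the laws of $u,v,d$ are fixed, and time is measured in a fixed unit rather than in mean service times.
\begin{enumerate}
\item[($\mathbb A$3)] The $n$-th system has interarrival times $u_j/(n\lambda)$, service times $v_j/\mu^n$ and patience times $d_j$. Here $\lambda>0$, $\theta_n\equiv\sqrt n(\lambda-\mu^n/n)\to\theta\in\R$, $F(0)=0$, and $\alpha\equiv F'(0)\in(0,\infty)$.
\end{enumerate}
Under ($\mathbb A$1) and ($\mathbb A$3), Proposition \ref{prop:exist} applies for large $n$. Let $\wt V^n,\wt W^n,\wt Y^n$ be the variables $V,W,Y$ of the $n$-th system, expressed in the fixed unit and multiplied by $\sqrt n$. Let $Y_\infty$ have the normal law with mean $\theta/(\lambda\alpha)$ and variance $(c_a^2+c_s^2)/(2\lambda\alpha)$, conditioned on $\R_+$.

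Theorem 2 of \cite{LWY20} assumes in addition that $F$ is proper, $u$ is unbounded, and $\E[u^p+v^p]<\infty$ for some $p>2$. It concludes that $\wt V^n\Rightarrow Y_\infty$ and that $\E(\wt V^n)^m\to\E Y_\infty^m$ for $0<m<p-1$. We do not use that theorem or any process-level limit.

\section{The Stationary Distribution Approximation and Convergence Results}\label{sec:results}

Fix real numbers $k,m\ge1$. They govern the growth of test functions to the left and right of $x_*$ through the weight
\[
H(x)\equiv\Bigl(1+\frac{(x_*-x)^+}{s}\Bigr)^k\Bigl(1+\frac{(x-x_*)^+}{s}\Bigr)^m,\qquad x\ge0.
\]
For $r\ge1$, let $\varphi_r(z)\equiv z$ on $[0,1]$ and $\varphi_r(z)\equiv z^{r-1}$ on $(1,\infty)$. The error is measured by
\[
\eps=\eps_{k,m}\equiv\E[u^2\varphi_k(u/s)]+\E[v^2\varphi_m(v/s)].
\]
If $\E[u^{k+1}+v^{m+1}]<\infty$, then $\eps\to0$ as $s\to\infty$ by dominated convergence. For $k=m=1$ this needs only ($\mathbb A$1). If $\E[u^p+v^p]<\infty$ with $p\ge1+(k\vee m)$, then $\eps=O(s^{-((p-2)\wedge1)})$.

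\begin{theorem}\label{thm:main}\textsc{(Universal Error Bound)}
Assume $(\mathbb A1)$ and $(\mathbb A2)$. There is a constant $C$, depending only on $K,k,m$, such that for every monotone $h:\R_+\to\R$ with $|h|\le H$,
\[
|\E h(V)-\E h(Y)|+|\E h(W)-\E h(Y)|\le C\eps_{k,m}.
\]
\end{theorem}

The load and the patience distribution enter the bound only through $s$.

\begin{corollary}\label{cor}
Assume $(\mathbb A1)$ and $(\mathbb A2)$, and let $Z$ be $V$ or $W$.
\begin{enumerate}
\item[(a)] \textsc{(Distribution)} $|\PP(Z\le x)-\PP(Y\le x)|\le C\eps_{k,m}/H(x)$ for all $x\ge0$.
\item[(b)] \textsc{(Wasserstein Distance)} $d_W(Z,Y)\le Cs\,\eps_{1,1}\le C\,\E[u^3+v^3]$.
\item[(c)] \textsc{(Moments)} $|\E Z^m-\E Y^m|\le Cs(x_*+s)^{m-1}\eps_{1,m}\le C\eps_{1,m}\,\E Y^m$.
\end{enumerate}
\end{corollary}

In the Ward--Glynn regime $s$ is of order $\sqrt n$, so the relevant quantity is
\[
\eps^n_m\equiv\E[u^2\varphi_1(u/\sqrt n)]+\E[v^2\varphi_m(v/\sqrt n)].
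\]
In the next theorem and its proof, constants may depend on $m$ and on the data in ($\mathbb A$1) and ($\mathbb A$3), but not on $n$.

\begin{theorem}\label{thm:HT}\textsc{(Sharp Stationary Convergence)}
Assume $(\mathbb A1)$ and $(\mathbb A3)$.
\begin{enumerate}
\item[(a)] \textsc{(Distribution)} We have $\wt V^n\Rightarrow Y_\infty$, and for all large $n$,
\begin{equation}\label{eq:two}
c\,\eps^n_1\le d_K(\wt V^n,\wt Y^n)\le C\eps^n_1 .
\end{equation}
\item[(b)] \textsc{(Moments)} For $m>0$, $\E(\wt V^n)^m\to\E Y_\infty^m$ if and only if $\E v^{m+1}<\infty$.
\item[(c)] \textsc{(Distance to the Limit)} Suppose also that $\theta_n-\theta=O(n^{-1/2})$ and that $F(x)=\alpha x+O(x^2)$ as $x\downarrow0$. Then \eqref{eq:two} holds with $Y_\infty$ in place of $\wt Y^n$, and $|\E(\wt V^n)^m-\E Y_\infty^m|\le C\eps^n_m$ for $m\ge1$ and large $n$.
\item[(d)] \textsc{(Queue Length)} The time-stationary number in system $Q^n$ satisfies $Q^n/\sqrt n\Rightarrow\lambda Y_\infty$. Its $m$-th moment converges as well whenever $\E v^{m+1}<\infty$.
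\end{enumerate}
\end{theorem}

\begin{remark}\textsc{(Sharpness)}
Since $\sqrt n\,\eps^n_1\uparrow\E[u^3+v^3]$, the distance in \eqref{eq:two} is never $o(n^{-1/2})$, and it is $O(n^{-1/2})$ if and only if both third moments are finite. See \cite{Hall82} for two-sided rates of this kind in the central limit theorem. Our lower bound is claimed only under ($\mathbb A$3). Part (b) includes the endpoint $m=p-1$ and needs only two moments of $u$, whatever the value of $m$. Part (d) answers the question in Remark~1 of \cite{LWY20}.
\end{remark}

\begin{remark}\textsc{(Other Regimes)}
Theorem \ref{thm:main} validates the approximation along any sequence of loads and patience distributions with $s\to\infty$, whether underloaded, critical or overloaded. For example, replace $F$ in ($\mathbb A$3) by $F^n$ with $\sqrt nF^n(z/\sqrt n)\to G(z)$ for almost every $z$, where $G$ is finite and nondecreasing and $G(\infty)>\theta/\lambda$. The proofs of \eqref{eq:scaled} and of part (b) below apply unchanged, with limit density proportional to $\exp\{2(c_a^2+c_s^2)^{-1}\int_0^z(\theta-\lambda G)\}$. This extends Theorem 2 of \cite{LWY21} to discontinuous $G$ and to the sharp moment condition.
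\end{remark}

\section{Uniform Moment and Concentration Estimates}\label{sec:uniform}

Throughout this section ($\mathbb A$1) and ($\mathbb A$2) hold and $\eps<\infty$. We extend $H$ and $\kappa$ to $\R$ by their values at zero. Put
\[
p_0\equiv-\E\beta(W),\qquad \hp(dw)\equiv(1+|\beta(w)|)\,\pi(dw),\qquad
B\equiv p_0H(0)+\E[|\beta(W)|H(W)].
\]
We write $\hp(g)$ for $\int g\,d\hp$. Lemma \ref{lem:local} below shows that $p_0=\PP(V=0)$.

\begin{proposition}\label{prop:moment}
If $\rho\ge1/2$, then $sB+\hp(H)\le C(1+\eps)$.
\end{proposition}

\begin{proposition}\label{prop:conc}
There is $\eps_0\in(0,1]$, depending only on $K,k,m$, such that the following hold when $\rho\ge1/2$ and $\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] If $g:\R\to\R$ is monotone and $|g|\le H$, then
\[
\int\omega_g(w,t)\,\hp(dw)\le C(1+t)/s,\qquad 0\le t\le3s.
\]
\item[(b)] Suppose $\eta:\R\to\R$ satisfies $|\eta|\le H$ and $\eta(y)-\eta(x)\le(y-x)|\kappa(x)|H(x)$ for $x\le y\le x+4s$. Then
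\[
\int\omega_\eta(w,t)\,\hp(dw)\le C(t/s+\eps),\qquad 0\le t\le s.
\]
\end{enumerate}
\end{proposition}

Proposition \ref{prop:moment} says that $W$ lies within a distance of order $s$ from $x_*$ and that its mean absolute drift is at most of order $1/s$. This will give Theorem \ref{thm:main} when $\eps>\eps_0$. When $\eps\le\eps_0$, Proposition \ref{prop:conc} takes the place of a third derivative bound. The second derivative of the Stein solution will be a combination of monotone functions and one function of the kind in part (b).

\subsection{Local Time Representation}

We begin with some elementary bounds. The function $\varphi_r$ is nondecreasing and $\varphi_r(2z)\le2^r\varphi_r(z)$. Since $\varphi_m(v/s)\ge(v\wedge1)/s$ and $\E[v^2(v\wedge1)]\ge\frac14\E[v;v\ge\frac12]\ge\frac18$,
\begin{equation}\label{eq:epslow}
1/s\le8\eps .
\end{equation}
For $y\in\R$, let $\Phi(y)\equiv\varphi_k(y^-/s)+\varphi_m(y^+/s)$ and $J(y)\equiv(1+y^-/s)^k(1+y^+/s)^m$. Then
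\begin{equation}\label{eq:H}
H(x+y)\le H(x)J(y)\ \text{ for all }x,y,\qquad sJ(y)\le C|y|\Phi(y)\ \text{ for }|y|>s.
\end{equation}
In particular, $H$ changes by a bounded factor over distances of order $s$.

Let $X\equiv v\one_{\{d>W\}}-u/\rho$ and $W'\equiv(W+X)^+$. Then $W'\sim\pi$ and $\rho\,\E[X\mid W]=\beta(W)$. We use stationarity in the form
\begin{equation}\label{eq:balance}
\E[g(W')-g(W)]=0\quad\text{whenever } g(W')-g(W)\text{ is integrable}.
\end{equation}
To see this, truncate $g$ at $\pm N$, which does not increase $|g(W')-g(W)|$, and let $N\to\infty$.

Put $\xi\equiv v-u/\rho$ and $\nu(dy)\equiv\PP(\xi\in dy)+\rho\,\PP(-u/\rho\in dy)$. Given $W=w$, the step $X$ has the law of $\xi$ with probability $\bar F(w)$, and that of $-u/\rho$ otherwise. As $\rho\bar F=1+\beta$,
\begin{equation}\label{eq:dom}
\rho\,\PP(W\in dw,X\in dy)\le\hp(dw)\,\nu(dy).
\end{equation}
We have $\xi^+\le v$ and $\xi^-\le u/\rho$. If $\rho\ge1/2$, then also $(1+\rho)/\rho^2\le6$, and therefore
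\begin{equation}\label{eq:nu}
\int y^2\,\nu(dy)\le C,\qquad\int y^2\Phi(y)\,\nu(dy)\le C\eps .
\end{equation}

Now define
\[
\Lambda(w,y;x)\equiv(w+y-x)^+-(w-x)^+-y\one_{\{w>x\}}.
\]
As a function of $x$, this equals $|w+y-x|$ on $[w\wedge(w+y),\,w\vee(w+y))$ and vanishes elsewhere. It has integral $y^2/2$ and total variation $2|y|$. The mean local time and its truncated version are
\[
\ell(x)\equiv\rho\,\E\Lambda(W,X;x),\qquad \ell_0(x)\equiv\rho\,\E[\Lambda(W,X;x);\,|X|\le s].
\]

\begin{lemma}\label{lem:shape}\textsc{(Shape of $q$)}
\begin{enumerate}
\item[(a)] We have $1/s\le q(x_*)\le C/s$. There is an interval in $\R_+$ of length at least $cs$ on which $|\kappa|\le C/s$.
\item[(b)] If $x\ge0$ and $|x-x_*|\ge2s$, then $|\kappa(x)|\ge1/(4s)$.
\item[(c)] Let $T_x\equiv[x,\infty)$ for $x\ge x_*$ and $T_x\equiv[0,x]$ for $0\le x<x_*$. Then
\[
\int_{T_x}H(y)q(y)\,dy\le\frac{CH(x)q(x)}{|\kappa(x)|+1/s},\qquad\text{and}\qquad \E H(Y)\le C.
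\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}\textsc{(Stationary Identities)}
\begin{enumerate}
\item[(a)] We have $p_0=\rho\,\E(W+X)^-\ge0$. Let $v_e$ have density $\PP(v>t)$ on $\R_+$ and be independent of $W$. Then for Borel $g\ge0$,
\begin{equation}\label{eq:takacs}
\E g(V)=p_0\,g(0)+\E[(1+\beta(W))\,g(W+v_e)].
\end{equation}
\item[(b)] On $(-\infty,0)$, $\ell$ is nondecreasing with limits $0$ and $p_0$ at the two ends. For $x\ge0$,
\begin{equation}\label{eq:ell}
\ell(x)=-\E[\beta(W);W>x]=p_0+\E[\beta(W);W\le x].
\end{equation}
Consequently $\int_\R H\,|d\ell|=B$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:trunc}\textsc{(Truncated Local Time)}
Let $c_0\equiv1/(8K)$. There is $\eps_0\in(0,1]$, depending only on $K,k,m$, such that the following hold when $\rho\ge1/2$ and $\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] $\ell_0(x)\ge c_0\,\E[1+\beta(W);\,x-c_0\le W\le x]$ for all $x$.
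\item[(b)] If $g$ is Borel, $|g|\le H$ and $0\le t\le6s$, then
\[
\Bigl|\int_\R\ell_0(x)\,[g(x+t)-g(x-t)]\,dx\Bigr|\le Ct/s.
\]
\end{enumerate}
\end{lemma}

These lemmas are proved in Section \ref{sec:lemmas}. The intuition is that $\ell$ plays the role of $\sigma^2q/2$. Indeed, \eqref{eq:ell} says $d\ell=\beta\,d\pi$, which is the exact counterpart of $(\sigma^2q/2)'=\beta q$. The measure $\pi$ may be irregular, but $\ell$ increases up to $x_*$ and then decreases, so a shift changes it little. Lemma \ref{lem:trunc} passes this property to $\ell_0$ and shows that $\ell_0$ dominates $\pi$ on the scale of one service time. Formula \eqref{eq:takacs} is the version with abandonment of a relation of Tak\'acs \cite{Tak63}. Lemma \ref{lem:trunc} relies on Proposition \ref{prop:moment}, whose proof uses only Lemmas \ref{lem:shape} and \ref{lem:local}.

\subsection{Proof of Proposition \ref{prop:moment}}

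Let $L\equiv\E\beta(W)^-=p_0+\E\beta(W)^+$. Since $\beta\ge-1$ and $p_0\ge0$, we have $L\le1$ and $\hp(\R_+)\le3$. We first show that
\begin{equation}\label{eq:L}
p_0+\E|\beta(W)|=2L\le C/s .
\end{equation}
As $\beta$ is nonincreasing, $-\beta(w)\one_{\{w>x\}}\ge\beta(w)^--|\beta(x)|$ for all $w,x\ge0$. Hence \eqref{eq:ell} gives $L\le\ell(x)+|\beta(x)|$. Also $\int_\R\ell=\rho\,\E X^2/2\le C$ by \eqref{eq:dom} and \eqref{eq:nu}. Averaging over $x$ in the interval of Lemma \ref{lem:shape}(a) proves \eqref{eq:L}.

Next we insert the weight. For $N\ge1$ let $H_N\equiv H\wedge N$, and define $B_N$ like $B$ with $H_N$ in place of $H$. Both $B_N$ and $M_N\equiv\hp(H_N)$ are finite. By \eqref{eq:ell}, $\ell(x)$ equals $\E[|\beta(W)|;W>x]$ for $x\ge x_*$, and $p_0+\E[|\beta(W)|;W\le x]$ for $0\le x<x_*$. Since $H_N(x_*)=1$, Fubini's theorem gives
\begin{equation}\label{eq:BN}
B_N=2L+\int_0^\infty\ell(x)\,|H_N'(x)|\,dx .
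\end{equation}

Let $r\equiv k\vee m$, and define $D$ like $H$ with exponents $k-1,m-1$. Then $1\le D\le H^{1-1/r}$. With $D_N\equiv D\wedge N^{1-1/r}$, it follows that
\[
s|H_N'|\le rD_N\ \text{ a.e.},\qquad D_N\le H_N^{1-1/r}.
\]
For $x$ between $w$ and $w+y$ we have $D(x)\le C(D(w)+\Phi(y))$, and hence the same inequality for $D_N$. So \eqref{eq:dom}--\eqref{eq:nu}, \eqref{eq:L}--\eqref{eq:BN} and H\"older's inequality give
\begin{equation}\label{eq:BN2}
sB_N\le C+C\iint y^2\bigl(D_N(w)+\Phi(y)\bigr)\hp(dw)\,\nu(dy)\le C(1+\eps)+CM_N^{1-1/r}.
\end{equation}
By Lemma \ref{lem:shape}(b), $1+|\beta(w)|\le Cs|\beta(w)|$ when $|w-x_*|\ge2s$. For other $w$ we have $H(w)\le3^r$. Therefore
\[
M_N\le C+CsB_N\le C(1+\eps)+CM_N^{1-1/r}.
\]
Since $M_N<\infty$, this forces $M_N\le C(1+\eps)$. Then \eqref{eq:BN2} gives $sB_N\le C(1+\eps)$. Let $N\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:conc}}

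Take $\eps_0$ from Lemma \ref{lem:trunc}. Proposition \ref{prop:moment} gives $B\le C/s$. Since $\omega_g(w,t)$ is nondecreasing in $t$ and \eqref{eq:epslow} holds, we may assume $t\ge1$.

Let $g$ have locally bounded variation with $|g|\le H$, and let $1\le t\le3s$. Then
\[
\omega_g(w,t)\le CH(w)\qquad\text{and}\qquad\omega_g(w,t)\le\frac1{c_0}\int_w^{w+c_0}\omega_g(x,2t)\,dx .
\]
Write $1+|\beta|\le2|\beta|+(1+\beta)$. Use the first inequality on the term $2|\beta|$. On the term $1+\beta$, use the second inequality, Fubini's theorem and Lemma \ref{lem:trunc}(a). This gives
\begin{equation}\label{eq:transfer}
\int\omega_g(w,t)\,\hp(dw)\le\frac Cs+C\int_\R\ell_0(x)\,\omega_g(x,2t)\,dx .
\end{equation}

\noi{\bf Part (a):} We may take $g$ nondecreasing. Then $\omega_g(x,2t)=g(x+2t)-g(x-2t)$, and the claim follows from \eqref{eq:transfer} and Lemma \ref{lem:trunc}(b).

\medskip\noi{\bf Part (b):} The one-sided bound implies that $\eta$ has locally bounded variation. Let $1\le t\le s$ and $\gamma(x)\equiv H(x)\,(1\wedge t|\kappa(x)|)$. The two hypotheses together give $\eta(z)-\eta(y)\le C\gamma(y)$ for $y\le z\le y+4t$. Let $\gamma^*(x)$ be the supremum of $\gamma$ on $[x-2t,x+2t]$. Every value of $\eta$ on this interval lies between $\eta(x+2t)-C\gamma^*(x)$ and $\eta(x-2t)+C\gamma^*(x)$. Hence
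\[
\omega_\eta(x,2t)\le\eta(x-2t)-\eta(x+2t)+C\gamma^*(x).
\]
By \eqref{eq:transfer} and Lemma \ref{lem:trunc}(b), it remains to show that $\int\ell_0\gamma^*\le C(t/s+\eps)$. By \eqref{eq:dom},
\[
\int_\R\ell_0\gamma^*\le\int_{|y|\le s}y^2\int\bigl[\gamma(w)+\omega_\gamma(w,|y|+2t)\bigr]\hp(dw)\,\nu(dy).
\]
Here $\hp(\gamma)\le t\,\E[|\kappa(W)|H(W)]+\E[|\beta(W)|H(W)]\le Ct/s$. Moreover, $\gamma$ is the sum of $\gamma\one_{(-\infty,x_*)}$ and $\gamma\one_{[x_*,\infty)}$, each of which is monotone and bounded by $H$. By part (a), the inner integral is therefore at most $C(t+|y|)/s$. Since $|y|/s=\Phi(y)$ for $|y|\le s$, \eqref{eq:nu} completes the proof. \qed

\section{Proofs of the Main Results (Theorems \ref{thm:main} and \ref{thm:HT})}\label{sec:proofs}

Both the upper and the lower bound come from one expansion. Let $\chi$ have locally bounded variation and vanish on $(-\infty,0)$. Put $\psi(x)\equiv\int_0^x\chi$ and $f(x)\equiv\int_0^x\psi$, and define
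\begin{align}
R(w,y)&\equiv f(w+y)-f(w)-y\psi(w)-\tfrac12y^2\chi(w)\label{eq:R1}\\
&=y^2\int_0^1(1-\tau)\,[\chi(w+\tau y)-\chi(w)]\,d\tau .\label{eq:R2}
\end{align}
Since $f$ vanishes on $(-\infty,0]$, we have $f(W')=f(W+X)$. If $X\psi(W)$, $X^2\chi(W)$ and $R(W,X)$ are integrable, then \eqref{eq:balance} gives
\begin{equation}\label{eq:expand}
\E\Bigl[\beta(W)\psi(W)+\frac{\sigma^2}2\chi(W)\Bigr]+\frac12\E[(\Sigma(W)-\sigma^2)\chi(W)]+\rho\,\E R(W,X)=0,
\end{equation}
where
\[
\Sigma(w)\equiv\rho\,\E[X^2\mid W=w]=(1+\beta(w))(\E v^2-2/\rho)+\E u^2/\rho .
\]
Setting $\beta=0$ in this expression gives $1+c_s^2+(c_a^2-1)/\rho$. For $\rho\ge1$ this is $\sigma^2$. For $\rho<1$ it differs from $\sigma^2$ by $(c_a^2-1)(1-\rho)/\rho$, and then $1-\rho\le|\beta(w)|$. Thus
\begin{equation}\label{eq:Sigma}
|\Sigma(w)-\sigma^2|\le C|\beta(w)|\qquad\text{when }\rho\ge1/2 .
\end{equation}

\begin{lemma}\label{lem:stein}\textsc{(Stein Solution)}
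Let $h$ be nondecreasing with $|h|\le H$, and let $\bar h\equiv h-\E h(Y)$. Define $\psi(x)\equiv q(x)^{-1}\int_x^\infty\bar hq$ for $x\ge0$, and $\psi(x)\equiv0$ for $x<0$. Put $\eta\equiv\kappa\psi$ and $\chi\equiv-\bar h\one_{\R_+}-\eta$. Then $\psi(x)=\int_0^x\chi$, and
\[
|\psi|\le CsH,\qquad|\eta|+|\chi|\le CH,\qquad\eta(y)-\eta(x)\le C(y-x)|\kappa(x)|H(x)\quad(x\le y\le x+4s).
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We may assume that $\eps<\infty$ and that $h$ is nondecreasing. Extend $h$ to $\R$ by its value at zero. We will use
\begin{equation}\label{eq:ve}
\E v_e\le K,\qquad\E[(v_e/s)^m;v_e>s]\le s^{-m}\,\E[v^{m+1};v>s]\le\eps/s .
\end{equation}

\noi{\em Case 1: $\rho\ge1/2$ and $\eps\le\eps_0$.} Take $\psi,\eta,\chi$ from Lemma \ref{lem:stein}. The function $\bar h\one_{\R_+}=\bar h-\bar h(0)\one_{(-\infty,0)}$ is a difference of two monotone functions bounded by $CH$. A constant multiple of $\eta$ satisfies the hypotheses of Proposition \ref{prop:conc}(b). So \eqref{eq:R2}, Proposition \ref{prop:conc} and \eqref{eq:epslow} give, for $|y|\le s$,
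\[
\int|R(w,y)|\,\hp(dw)\le y^2\int\omega_\chi(w,|y|)\,\hp(dw)\le Cy^2(\Phi(y)+\eps).
\]
For $|y|>s$ we have $\Phi(y)\ge1$, and \eqref{eq:R1} and \eqref{eq:H} give
\[
|R(w,y)|\le CH(w)\bigl(s|y|J(y)+y^2\bigr)\le CH(w)\,y^2\Phi(y).
\]
Since $\hp(H)\le C$, it follows from \eqref{eq:dom} and \eqref{eq:nu} that $\rho\,\E|R(W,X)|\le C\eps$.

The variables $X\psi(W)$ and $X^2\chi(W)$ are integrable because $\hp(H)<\infty$, so \eqref{eq:expand} holds. Its first term equals $-\frac12\sigma^2\,\E\bar h(W)$. Its second term is at most $CB\le C/s$ in absolute value, by \eqref{eq:Sigma}. With \eqref{eq:epslow}, this proves $|\E h(W)-\E h(Y)|\le C\eps$.

To pass to $V$, write \eqref{eq:takacs} as
\[
\E h(V)-\E h(W)=p_0h(0)+\E[\beta(W)h(W)]+\E\bigl[(1+\beta(W))(h(W+v_e)-h(W))\bigr].
\]
The first two terms together are at most $B$ in absolute value. For the third, note that $\int|h(w+t)-h(w)|\hp(dw)$ is at most $C(1+t)/s$ for $0\le t\le s$, by Proposition \ref{prop:conc}(a). For $t>s$ it is at most $C(t/s)^m$, by \eqref{eq:H}. Hence \eqref{eq:ve} gives
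\begin{equation}\label{eq:VW}
|\E h(V)-\E h(W)|\le C/s\le C\eps .
\end{equation}

\noi{\em Case 2: $\rho\ge1/2$ and $\eps>\eps_0$.} For $t\ge0$ we have $H(w+t)\le C(H(w)+(t/s)^m)$. So Proposition \ref{prop:moment}, \eqref{eq:takacs}, \eqref{eq:ve} and Lemma \ref{lem:shape}(c) give
\[
\E H(V)+\E H(W)+\E H(Y)\le C(1+\eps)\le C\eps,
\]
which suffices.

\medskip\noi{\em Case 3: $\rho<1/2$.} Here $\beta\le-1/2$, so $x_*=0$, $s\le K$ and $H(x)\le(1+x)^m$. By \eqref{eq:epslow},
\[
1\le\E v^{m+1}\le s^{m+1}+s^{m-1}\eps\le C\eps .
\]
Start \eqref{eq:chain} from $W$. It is dominated pathwise by the Lindley chain with steps $v_j-2u_{j+1}$ and the same initial state. That chain converges in distribution to its stationary waiting time $W^\circ$, so $W$ is stochastically at most $W^\circ$. Proposition \ref{prop:moment}, applied with load $1/2$, $d\equiv\infty$ and $k=1$, gives $\E(1+W^\circ)^m\le C\,\E v^{m+1}$. Finally, $\E v_e^m\le\E v^{m+1}$. So \eqref{eq:takacs} and Lemma \ref{lem:shape}(c) again give $\E H(V)+\E H(W)+\E H(Y)\le C\eps$.
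\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
For (a), take $h=H(x)\one_{(x,\infty)}$ if $x\ge x_*$, and $h=H(x)\one_{[0,x]}$ otherwise.

For (b), a $1$-Lipschitz function vanishing at $x_*$ is a difference of two nondecreasing functions, each bounded in absolute value by $|x-x_*|\le sH(x)$. Also $\varphi_1(z)\le z$.

For (c), take $k=1$ and use $|x^m-x_*^m|\le ms(x_*+s)^{m-1}H(x)$. The median of $Y$ is at least $x_*/2$ because $q$ increases on $[0,x_*]$, and at least $cs$ because $q\le C/s$. Hence $\E Y^m\ge c(x_*+s)^m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:HT}]
Throughout, $n$ is large. Measured in mean service times, the $n$-th system has load $\rho=n\lambda/\mu^n$ and patience distribution $F_n(x)\equiv F(x/\mu^n)$. Unmarked symbols refer to this system. With $a\equiv\mu^n/\sqrt n\sim\lambda\sqrt n$, we have $(\wt V^n,\wt W^n,\wt Y^n)=(V,W,Y)/a$. The density $q_n$ of $\wt Y^n$ is proportional to $\exp(2\sigma^{-2}\int_0^zb_n)$, where
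\[
b_n(z)\equiv a\beta(az)=\theta_n-\lambda\sqrt n\,F(z/\sqrt n),\qquad\sigma^2=c_a^2+c_s^2+O(n^{-1/2}).
\]
The nonincreasing functions $b_n$ converge to $\theta-\lambda\alpha z$, boundedly on compact sets. Hence $b_n\le-c$ on $[z_0,\infty)$ for some fixed $z_0$. It follows that $q_n(z)\le Ce^{-cz}$ and that $q_n$ converges uniformly to the density $q_\infty$ of $Y_\infty$.

In particular, $s\asymp a$ and $x_*\le z_0a$. For $k=1$ this gives $H(az)\asymp(1+z)^m$ and $\eps_{1,m}\asymp\eps^n_m$. By Theorem \ref{thm:main}, for $m\ge1$ and monotone $h$ with $|h(z)|\le(1+z)^m$,
\begin{equation}\label{eq:scaled}
|\E h(\wt V^n)-\E h(\wt Y^n)|+|\E h(\wt W^n)-\E h(\wt Y^n)|\le C\eps^n_m .
\end{equation}

\noi{\bf Part (a):} Since $\eps^n_1\to0$, \eqref{eq:scaled} gives the upper bound in \eqref{eq:two} and the weak convergence of both $\wt V^n$ and $\wt W^n$. We prove the lower bound in three steps.

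\medskip\noi{\em The atom at zero.} By ($\mathbb A$3), $F(x)\le Cx$ for all $x\ge0$, so $|b_n(z)|\le C(1+z)$. Applying \eqref{eq:scaled} to $b_n$ and using $b_nq_n=\sigma^2q_n'/2$,
\[
ap_0=-\E b_n(\wt W^n)=-\E b_n(\wt Y^n)+o(1)=\tfrac12\sigma^2q_n(0)+o(1).
\]
Therefore
\begin{equation}\label{eq:atom}
d_K(V,Y)\ge\PP(V=0)=p_0\ge c/a .
\end{equation}

\noi{\em A test function.} Write $Z\equiv\wt Y^n$. Choose $c_1>0$ with $q_n\ge c_1$ on $[0,1]$. Next choose $A\ge1$ with $\PP(Z>A)\le c_1/2$ and $q_n\le c_1/2$ on $[A,\infty)$. Then choose $c_2\in(0,c_1/2]$ with $q_n\ge c_2$ on $[0,A]$. All three can be chosen independently of $n$. For $t>0$,
\begin{align*}
\PP(Z\in[0,A])-\PP(Z+t\in[0,A])&=\PP(A-t<Z\le A)\ge c_2(t\wedge1),\\
\PP(Z\in[0,A])-\PP(Z-t\in[0,A])&=\PP(Z<t)-\PP(A<Z\le A+t)\ge c_2(t\wedge1).
\end{align*}
Let $T\equiv2A/c_2$ and $\zeta(z)\equiv\one_{[0,A]}(z)-AT^{-2}(T-|z-T|)^+$. Then $\zeta$ is supported in $[0,2T]$ and has integral zero. A shift by $t$ changes its second term by at most $(A/T)(|t|\wedge1)$. Hence
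\begin{equation}\label{eq:cusp}
\E\zeta(Z)-\E\zeta(Z+t)\ge\tfrac12c_2(|t|\wedge1),\qquad t\in\R .
\end{equation}

\noi{\em The remainder term.} Let $\Delta\equiv d_K(W,Y)$. For any $g$, $|\E g(W)-\E g(Y)|$ is at most $\Delta$ times the total variation of $g$. Apply \eqref{eq:expand} with $\chi(x)\equiv\zeta(x/a)$. Then $\psi$ vanishes outside $[0,2Ta]$. On that interval, $\psi$ has supremum norm and variation at most $Ca$, while $\beta$ has supremum norm and variation at most $C/a$. So $\beta\psi+\sigma^2\chi/2$ has variation at most $C$. Its mean under $q$ is $\frac12\sigma^2\int_0^\infty(q\psi)'=0$. Thus \eqref{eq:expand}, \eqref{eq:Sigma} and \eqref{eq:L} give
\[
|\rho\,\E R(W,X)|\le C(\Delta+1/a).
\]
By \eqref{eq:R2}, $R(\cdot,y)$ has supremum norm and variation at most $Cy^2$. Moreover,
\[
\rho\,\E R(W,X)=\E[(1+\beta(W))R(W,\xi)]+\E[\rho F_n(W)R(W,-u/\rho)],
\]
where $\E|\beta(W)|\le C/a$ and $\E[\rho F_n(W)]=\rho-1+p_0\le C/a$. Hence $|\E R(W,\xi)|\le C(\Delta+1/a)$. Replacing $W$ by $Y$, taken independent of $\xi$, changes this expectation by at most $C\Delta$. On the other hand, \eqref{eq:R2} and \eqref{eq:cusp} give $-\E R(Y,y)\ge cy^2\varphi_1(|y|/a)$ for every $y$. Therefore
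\[
\E[\xi^2\varphi_1(|\xi|/a)]\le C(\Delta+1/a).
\]
As $1/2\le\rho\le2$, we have $\xi\ge v/2$ on $\{u\le2,v\ge8\}$ and $-\xi\ge u/4$ on $\{v\le2,u\ge8\}$. Both $\PP(u\le2)$ and $\PP(v\le2)$ are at least $1/2$. Values of $u$ and $v$ below $8$ contribute at most $C/a$ to $\eps^n_1$. So $\eps^n_1\le C(\Delta+1/a)$.

Finally, $\Delta\le d_K(V,Y)+C/a$ by \eqref{eq:VW}. Together with \eqref{eq:atom}, this gives $\eps^n_1\le C\,d_K(V,Y)$.

\medskip\noi{\bf Part (b):} Suppose $\E v^{m+1}<\infty$. Then $\eps^n_{m\vee1}\to0$. Also $\E(\wt Y^n)^m\to\E Y_\infty^m$ by dominated convergence. So \eqref{eq:scaled} gives the convergence of the $m$-th moments of $\wt V^n$ and $\wt W^n$. If $\E v^{m+1}=\infty$, then \eqref{eq:takacs} and \eqref{eq:L} give $\E V^m\ge(1-p_0)\,\E v_e^m=\infty$.

\medskip\noi{\bf Part (c):} Now $|b_n(z)-\theta+\lambda\alpha z|\le C(1+z)^2/\sqrt n$ for all $z\ge0$. The functions $\log(q_n(z)/q_n(0))$ and $\log(q_\infty(z)/q_\infty(0))$ therefore differ by at most $C(1+z)^3/\sqrt n$, and both are at most $C-cz$. Exponentiating and normalizing gives
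\[
\int_0^\infty(1+z)^m|q_n(z)-q_\infty(z)|\,dz\le C/\sqrt n\le C\eps^n_m .
\]
With \eqref{eq:scaled}, this proves the upper bounds. For the lower bound, \eqref{eq:atom} gives $d_K(\wt V^n,Y_\infty)\ge p_0\ge c/\sqrt n$. Hence
\[
c\,\eps^n_1\le d_K(\wt V^n,\wt Y^n)\le d_K(\wt V^n,Y_\infty)+C/\sqrt n\le C\,d_K(\wt V^n,Y_\infty).
\]

\noi{\bf Part (d):} We apply the argument of Haji and Newell \cite{HN71} to the offered waiting times and then remove the customers who have already abandoned. Extend the stationary chain \eqref{eq:chain} to all integers $j$; the patience times are now $\mu^nd_j$. By Palm inversion, the time-stationary system at time zero is obtained by placing the latest arrival at $t_0=-u_e/\rho$ and setting $t_{j-1}=t_j-u_j/\rho$ for $j\le0$. Here $u_e$ has density $\PP(u>t)$ and is independent of $(W_j,u_j,v_j,d_j)_{j\le0}$. Let
\[
N_1\equiv\#\{j\le0:t_j+W_j>0\},\qquad N_2\equiv\#\{j\le0:t_j+\mu^nd_j\le0<t_j+W_j\}.
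\]
Exactly $N_1-N_2$ customers are waiting, so $N_1-N_2\le Q^n\le N_1+1$.

The points $-t_{-i}$, $i\ge0$, form a stationary renewal process of rate $\rho$, and $t_{-i}$ is independent of $(W_{-i},d_{-i})$. Summing over $i$,
\[
\E N_2=\rho\,\E(W-\mu^nd)^+\le\rho a\,\E[\wt W^nF(\wt W^n/\sqrt n)]=o(a).
\]
The last step uses the uniform integrability of $\wt W^n$, which follows from the proofs of (a) and (b).

By \eqref{eq:chain}, $t_j+W_j$ is nondecreasing in $j$. Hence $\{N_1>i\}=\{W_{-i}>-t_{-i}\}$. It follows that $N_1$ has the law of $\mathcal A(\rho W)$, where $\mathcal A(t)$ counts the points in $[0,t)$ of an independent stationary renewal process with interarrival law $u$. The renewal theorem gives $\mathcal A(t)/t\to1$ in $L^m$ for every $m\ge1$; see \cite[Section 2.5]{Gut09}. Thus for each $\delta>0$ there is $C_\delta$ with $\E|\mathcal A(t)-t|^m\le\delta t^m+C_\delta$ for all $t\ge0$.

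If $m\ge1$ and $\E v^{m+1}<\infty$, this gives $\E|\mathcal A(\rho W)/a-\rho\wt W^n|^m\to0$. So $N_1/a\Rightarrow Y_\infty$ and $(N_1/a)^m$ is uniformly integrable. The case $m=1$ always applies, and it also covers $m<1$. Since $\E N_2=o(a)$ and $a/\sqrt n\to\lambda$, part (d) follows.
\end{proof}

\section{Proofs of Lemmas \ref{lem:shape}--\ref{lem:stein}}\label{sec:lemmas}

\begin{proof}[\bf Proof of Lemma \ref{lem:shape}]
The function $|\kappa|$ is nonincreasing on $[0,x_*)$ and nondecreasing on $[x_*,\infty)$. So for $y\in T_x$,
\begin{equation}\label{eq:decay}
q(y)\le q(x)\,e^{-|\kappa(x)||y-x|}.
\end{equation}

(a) Since $\kappa\ge-2/\sigma^2$, integrating $q$ over $[x_*,\infty)$ gives $q(x_*)\le2/\sigma^2\le2K^2$. Thus $1/s\le q(x_*)\le2K^2/s$. By \eqref{eq:decay}, $|\kappa(x)|\,\PP(Y\in T_x)\le q(x_*)$. So $|\kappa|\le4q(x_*)$ between the lower and upper quartiles of $Y$. That interval has length at least $1/(2q(x_*))$.

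(b) Consider the interval of length $2s$ that starts at $x_*$ and extends toward $x$. On it, $q\ge s^{-1}e^{-2s|\kappa(x)|}$. Integrating gives $2e^{-2s|\kappa(x)|}\le1$, so $|\kappa(x)|\ge(\log2)/(2s)\ge1/(4s)$.

(c) Let $y\in T_x$ and $t\equiv|y-x|$. By (b), $q(y)\le q(x)e^{-(t-2s)/(4s)}$. The geometric mean of this bound and \eqref{eq:decay} gives $q(y)\le2q(x)e^{-bt/8}$, where $b\equiv|\kappa(x)|+1/s$. By \eqref{eq:H}, $H(y)\le H(x)(1+bt)^{k\vee m}$. Integrating over $t$ proves the first claim. Taking $x=x_*$, and also $x\uparrow x_*$ if $x_*>0$, gives $\E H(Y)\le Cs\,q(x_*)\le C$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:local}]
(a) We have $W'-W=X+(W+X)^-$ and $|W'-W|\le|X|$. So \eqref{eq:balance} gives $p_0=\rho\,\E(W+X)^-$. Let $g$ be bounded and $g_1(x)\equiv\int_0^xg$. The integral in \eqref{eq:palm} equals
\[
g_1(W+v\one_{\{d>W\}})-g_1(W')+g(0)(W+X)^- .
\]
By \eqref{eq:balance}, its mean is unchanged when $g_1(W')$ is replaced by $g_1(W)$. Hence
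\[
\E g(V)=\rho\,\E\Bigl[\bar F(W)\int_0^\infty g(W+t)\,\PP(v>t)\,dt\Bigr]+p_0\,g(0),
\]
which is \eqref{eq:takacs}. Monotone convergence extends it to all $g\ge0$.

(b) For $x<0$ we have $\ell(x)=\rho\,\E(x-W-X)^+$, which gives the first statement. For $x\ge0$ we have $(W+X-x)^+=(W'-x)^+$. So \eqref{eq:balance} with $g(w)=(w-x)^+$ gives $\ell(x)=-\rho\,\E[X;W>x]$, which is \eqref{eq:ell}. Thus $d\ell$ is a positive measure of mass $p_0$ on $(-\infty,0)$, where $H=H(0)$, and it equals $\beta\,d\pi$ on $\R_+$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:trunc}]
(a) Since $\E u=\E v$, we have $\E(v-u)^+=\frac12\E|v-u|\ge4c_0$. Since $\beta\le\rho-1$, \eqref{eq:L} gives $(1-\rho)^+\le L\le C/s$. Therefore
\[
\E[\xi^+;\xi\le s]\ge4c_0-(1/\rho-1)^+-\E v^2/s\ge4c_0-C/s .
\]
By \eqref{eq:epslow}, we can choose $\eps_0\le1$ so that the right side is at least $2c_0$. For $w\in[x-c_0,x]$ we have $\Lambda(w,\xi;x)\ge(\xi-c_0)^+$. Hence $\E[\Lambda(w,\xi;x);|\xi|\le s]\ge c_0$ for such $w$. The claim follows by restricting the expectation that defines $\ell_0$ to $\{d>W,\ x-c_0\le W\le x\}$.

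(b) By Proposition \ref{prop:moment}, $B\le C/s$ and $\hp(H)\le C$. The function $\ell-\ell_0$ is a mixture of the functions $\Lambda(w,y;\cdot)$ with $|y|>s$. Each has variation $2|y|$, carried by an interval on which $H\le H(w)J(y)$. So Lemma \ref{lem:local}(b), \eqref{eq:H}, \eqref{eq:dom} and \eqref{eq:nu} give
\[
\int H\,|d\ell_0|\le B+2\hp(H)\int_{|y|>s}|y|J(y)\,\nu(dy)\le\frac{C(1+\eps)}s\le\frac Cs .
\]
Also $\int H\ell_0\,dx\le C\hp(H)\int y^2\nu(dy)<\infty$, because $\ell_0$ involves only steps with $|y|\le s$. We may therefore shift the variable of integration, and the quantity to be bounded equals
\[
\Bigl|\int g(x)[\ell_0(x-t)-\ell_0(x+t)]\,dx\Bigr|\le\int H(x)\,|d\ell_0|\bigl((x-t,x+t]\bigr)\,dx\le Ct\int H\,|d\ell_0|.
\]
The last step uses Fubini's theorem, \eqref{eq:H} and $t\le6s$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:stein}]
By Lemma \ref{lem:shape}(c), $|\bar h|\le CH$. Since $\int_0^\infty\bar hq=0$, we have $\psi(0)=0$, and $|\psi(x)|=q(x)^{-1}|\int_{T_x}\bar hq|$ for $x\ge0$. So $\psi$ is locally absolutely continuous on $\R$, and differentiation gives $\psi'=\chi$ almost everywhere. Lemma \ref{lem:shape}(c) gives $(|\kappa|+1/s)|\psi|\le CH$, which proves the bounds on $\psi$, $\eta$ and $\chi$.

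Because $h$ is nondecreasing, $\psi\ge0$. Because $\kappa$ is nonincreasing, for $x\le y$,
\[
\eta(y)-\eta(x)=(\kappa(y)-\kappa(x))\psi(y)+\kappa(x)(\psi(y)-\psi(x))\le|\kappa(x)|\int_x^y|\chi| .
\]
If $y\le x+4s$, then $|\chi|\le CH(x)$ on $[x,y]$, and the last claim follows.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop:exist}}

Choose $\delta>0$ with $\PP(v-u/\rho\le-\delta)\ge\delta$. Since $W_{j+1}\le(W_j+v_j-u_{j+1}/\rho)^+$, the chain started in $[0,b]$ is at zero after $j\ge b/\delta$ steps with probability at least $\delta^j$. So zero is an accessible atom, and bounded intervals are small sets.

The mean increment from state $w$ is at most $\bar F(w)-\E[(u/\rho)\wedge w]$. This is at most one, and as $w\to\infty$ it tends to $\PP(d=\infty)-1/\rho<0$. Foster's criterion \cite[Theorem 11.3.4]{MT09} states that an irreducible chain is positive Harris recurrent if some finite nonnegative function has drift at most $-1$ outside a small set, and both the function and its drift are bounded above on that set. It applies here to a multiple of the identity function. Hence $\pi$ exists and is unique, and the chain reaches zero from every state and has a finite mean return time there.

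The law of large numbers over the cycles between visits to zero shows that $j^{-1}\int_{t_1}^{t_j}g(V(y))\,dy$ converges almost surely to $1/\rho$ times the right side of \eqref{eq:palm}. Since $t_j/j\to1/\rho$ and $g$ is bounded, the time averages converge to $\E g(V)$. \qed

\end{document}
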